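\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[title]{appendix}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\PY}{\mathsf{PY}}
\newcommand{\CI}{(\mathrm{CI}_k)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Size-biased stick-breaking processes with finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among infinite sequences of stick-breaking weights with independent length variables, only the Pitman--Yor weights are invariant under size-biased permutations. Gil-Leyva, Lijoi, Mena and Pr\"unster recently extended this characterization to Markov length variables, under support and continuity conditions. We determine what happens without such conditions. The characterization then fails: the size-biased permutation of $(1/2,1/4,1/8,\ldots)$ has Markov length variables. There are also counterexamples arbitrarily close to any random discrete distribution, counterexamples with absolutely continuous marginals, and counterexamples with continuous transition kernels. However, singularity is the only obstruction. Every invariant law with infinitely many positive weights and Markov length variables, of any finite order, is a mixture of a single Pitman--Yor law and a singular law. One conditional independence relation suffices for this, and finitely many weights are covered too. For invariant first-order chains with diffuse marginals, the mutual information of consecutive length variables is zero in the Pitman--Yor case and infinite in every other case.
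\end{abstract}

\section{Introduction}

\subsection{Stick-breaking and size-biased order}

A proper species sampling process is a random probability measure $\sum_j w_j\delta_{\theta_j}$, where the atoms are iid from a diffuse distribution and are independent of the weights $\bm w=(w_j)_{j\ge1}$. Here \emph{proper} means that $\sum_j w_j=1$ almost surely (a.s.). Put $r_j=1-w_1-\cdots-w_j$ and $r_0=1$. The \emph{length variables} of $\bm w$ are $v_j=w_j/r_{j-1}$, with $v_j=1$ when $r_{j-1}=0$, so that
\[
w_j=v_j\prod_{i<j}(1-v_i),\qquad j\ge1 .
\]
We write $\bm v_{[k]}=(v_1,\ldots,v_k)$ and $\bm v_{>k}=(v_{k+1},v_{k+2},\ldots)$, and similarly for other sequences. The number of positive weights is denoted by $M\le\infty$.

A \emph{size-biased permutation} lists the weights in the order obtained by sampling them without replacement, each with probability proportional to its size. If $M<\infty$, the list is completed with zeros. The sequence $\bm w$ is \emph{invariant under size-biased permutations} (ISBP) if this operation preserves its law. The ISBP laws are those of the block frequencies of exchangeable partitions in order of appearance, which explains their role in prediction and posterior sampling.

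\subsection{Characterizations of the Pitman--Yor process}

The Pitman--Yor weights $\PY(\sigma,\theta)$, with $0\le\sigma<1$ and $\theta>-\sigma$, have independent length variables $v_j\sim\Be(1-\sigma,\theta+j\sigma)$ \citep{PPY92,PY97}. \citet{P96} proved that they are the only proper ISBP weights with $M=\infty$ and independent length variables. \citet{GHP10} showed that independence of $v_1$ and $\bm v_{>1}$ is enough. Once dependence is allowed there are many other invariant laws; see \citet{PPY92}, and \citet{MMNR26} for a recent construction.

\citet{GLMP26} studied the case in which $\bm v$ is a Markov chain, with kernels $\psi_j(v_j,\cdot)=\Prob[v_{j+1}\in\cdot\mid v_j]$. Following them, we call $\bm w$ a \emph{Markov stick-breaking weights sequence} (MSBw). Their Theorem 2.6 states that a proper ISBP MSBw with $M=\infty$ is Pitman--Yor under any of the following conditions.
\begin{itemize}
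\item[$(A)$] The law of $(v_1,v_2)$ is equivalent to Lebesgue measure on $[0,1]^2$.
\item[$(B)$] $(w_1,w_2)$ has convex support, and $\psi_2$ has a weakly left-continuous version.
\item[$(C)$] The support of $(v_1,v_2)$ contains $[0,1]\times\{\varepsilon\}$ for some $\varepsilon\in(0,1)$, and $\psi_2$ has a weakly continuous version on the support of $v_2$.
\end{itemize}
They also observed that a random finite number of equal weights gives an ISBP MSBw. That example has $M<\infty$, so it does not decide whether $(A)$--$(C)$ can be removed from their theorem.

\subsection{Motivation and main contributions}

One would like to know whether the Pitman--Yor weights are the only proper ISBP MSBw with $M=\infty$, and, if they are not, which hypothesis singles them out. We answer both questions.

The first answer is negative, and it stays negative if one assumes full support of the prior, densities for all the $v_j$, or continuity of all the $\psi_j$ (Theorem~\ref{thm:ex}). The second answer comes from a decomposition that needs no regularity assumption (Theorem~\ref{thm:main}). The absolutely continuous part of the law of $(v_1,v_2)$, however small its mass or support might appear to be, always comes from one Pitman--Yor law. In particular, existence of a density for $(v_1,v_2)$ is necessary and sufficient. The decomposition holds for Markov chains of every finite order, and under a weaker assumption still. Finally, for first-order chains with diffuse marginals, Lebesgue measure need not enter the hypothesis: any dominating measure for the transitions will do (Theorem~\ref{thm:dom} and Corollary~\ref{cor:markov}).

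\subsection{Organization of the paper}

Section~\ref{sec:char} presents the decomposition and the characterizations that follow from it. Section~\ref{sec:sing} describes the counterexamples, and Section~\ref{sec:end} contains final remarks. The proofs are in Appendices~\ref{app:char} and~\ref{app:sing}.

\section{Pitman--Yor process characterization}\label{sec:char}

Unless another measure is named, the terms \emph{density}, \emph{singular}, \emph{null} and \emph{almost everywhere} (a.e.) refer to Lebesgue measure. A law is \emph{diffuse} if it has no atoms.

\subsection{Length variables with finite memory}

For a fixed $k\ge2$, consider the condition
\[
\CI\qquad v_1\text{ and }\bm v_{>k}\text{ are conditionally independent given }(v_2,\ldots,v_k).
\]
A Markov chain satisfies it with $k=2$, and a Markov chain of order $m$ satisfies it with $k=m+1$. Time homogeneity is not assumed.

\begin{theo}\label{thm:main}
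Let $\bm w$ be proper and ISBP, and suppose that $\CI$ holds for some $k\ge2$. Then the law of $\bm w$ is
\[
a\,R+(1-a)\,Q,\qquad a\in[0,1],
\]
where $R$ and $Q$ are the conditional laws given an event $E\in\sigma(\bm v_{[k]})$ of probability $a$ and given its complement. Both are ISBP and satisfy $\CI$. The vector $\bm v_{[k]}$ is singular under $Q$ and has a density under $R$. Moreover, $R$ is one of the following:
\begin{itemize}
\item[\rm(a)] $\PY(\sigma,\theta)$, for some $0\le\sigma<1$ and $\theta>-\sigma$;
\item[\rm(b)] the size-biased permutation of a symmetric Dirichlet vector with at least $k+2$ coordinates;
\item[\rm(c)] a law under which $M=k+1$.
\end{itemize}
In particular, if $M=\infty$ a.s., then $\bm w$ is Pitman--Yor if and only if $\bm v_{[k]}$ has a density.
\end{theo}

A component of mass zero is to be ignored. The list cannot be shortened: the laws in (a) and (b) have independent length variables, and every ISBP law with $M=k+1$ satisfies $\CI$ because $\bm v_{>k}$ is constant.

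We outline the argument for $k=2$. Put $y_i=w_i/r_2$. By the Markov property the conditional law of $\bm v_{>2}$ is a function of $y_2$, and by size-biased invariance it is also a function of $y_1$. This observation is the starting point of \citet{GLMP26}, whose conditions supply enough support to conclude that the function is constant. Our task is to derive the support. On the absolutely continuous part the function takes only countably many values. Given one of these values, moving mass between $w_1$ and $r_3$ rescales $w_3/r_3$, and the admissible moves do not depend on $w_3/r_3$. Consequently the support of $w_3/r_3$ can have no boundary point in $(0,\infty)$.

\subsection{Dominated transitions}

Call a pair of random variables \emph{dominated} if its law is absolutely continuous with respect to some product of two $\sigma$-finite measures. This is equivalent to absolute continuity with respect to the product of its marginals. It holds whenever the mutual information of the pair is finite. For a Markov chain, $(v_j,v_{j+1})$ is dominated exactly when $\psi_j(v_j,\cdot)$ is a.s. absolutely continuous with respect to a fixed $\sigma$-finite measure.

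The next result does not use the Markov property.

\begin{theo}\label{thm:dom}
Let $\bm w$ be proper and ISBP, with $M\ge3$ a.s. If $v_1$ is diffuse and $(v_1,v_2)$ is dominated, then $(v_1,v_2)$ has a Lebesgue density.
\end{theo}

\subsection{Markov length variables}

Combining the two theorems gives the following description of the first-order case.

\begin{cor}\label{cor:markov}
Let $\bm w$ be a proper ISBP MSBw with $M=\infty$ a.s. Its law is $a\,\PY(\sigma,\theta)+(1-a)Q$, where $Q$ is the law of an ISBP MSBw under which every pair $(v_j,v_{j+1})$ is singular. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\bm w$ is Pitman--Yor;
\item[\rm(ii)] for some $j$, the pair $(v_j,v_{j+1})$ has a density;
\item[\rm(iii)] for some $j$, $v_j$ is diffuse and $(v_j,v_{j+1})$ is dominated;
\item[\rm(iv)] $v_j$ has a density for some $j\ge2$, and $(v_i,v_{i+1})$ is not singular for some $i$;
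\item[\rm(v)] for some $j$, $v_j$ and $v_{j+1}$ are independent.
\end{itemize}
In particular, if $v_j$ is diffuse, the mutual information of $v_j$ and $v_{j+1}$ is $0$ when $\bm w$ is Pitman--Yor and $\infty$ otherwise.
\end{cor}

Condition $(A)$ is a special case of (ii). Under $(B)$ or $(C)$, the topological arguments in Appendix C of \citet{GLMP26} show that $\psi_2$ is a.s. constant, which is (v) with $j=2$. For chains with absolutely continuous marginals, (iv) says that an absolutely continuous component in a single transition is enough. This covers at once the Beta-Binomial transitions of that paper and its lazy transitions with $\rho<1$ and Beta marginals.

\section{Singular Markov stick-breaking processes}\label{sec:sing}

We now show that the singular component in Corollary~\ref{cor:markov} does occur, and that it is far from rigid.

\begin{theo}\label{thm:ex}
Each of the following yields a proper ISBP MSBw with $M=\infty$ that is not Pitman--Yor.
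\begin{itemize}
\item[\rm(i)] The size-biased permutation of $(2^{-i})_{i\ge1}$ has time-homogeneous Markov length variables.
\item[\rm(ii)] Let $\bm p$ be any proper random sequence of weights, and let $\varepsilon\in(0,1]$ be a constant or a measurable function of $\bm p$. There are proper positive weights $\bm p'$, with $\sum_i|p_i-p_i'|\le4\varepsilon$ a.s., whose size-biased permutation has discrete Markov length variables.
\item[\rm(iii)] There is an example in which $\bm v$ is time-homogeneous and every $v_j$ has a density.
\item[\rm(iv)] There is an example in which every $\psi_j$ has a version that is weakly continuous on $[0,1]$.
\end{itemize}
\end{theo}

Part (i) disproves the characterization without extra hypotheses. Size-biased permutations of geometric weights are also studied, for other purposes, by \citet{PT19}. Mixing this example with $\PY(\sigma,\theta)$ preserves the Markov property, because every $v_j$ reveals the component: it lies in a fixed countable set under one and a.s. avoids that set under the other. Thus every $a\in[0,1]$ occurs in Corollary~\ref{cor:markov}.

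By part (ii), every proper species sampling process is uniformly close in total variation to one with ISBP Markov weights. Full support of the prior does not restore uniqueness either. That property is equivalent to $\Prob[\max_ip_i<\delta]>0$ for all $\delta>0$ \citep[Corollary 3]{BO14}, and the choice $\varepsilon=\max_ip_i$ preserves it.

Part (iii) shows that the joint density in Corollary~\ref{cor:markov}(ii) cannot be replaced by densities for all the marginals. Part (iv) shows that the support requirements cannot be deleted from $(B)$ or $(C)$.

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} classifies the absolutely continuous part of an invariant law with finite memory. We have not parametrized the singular part, and Theorem~\ref{thm:ex}(ii) shows that it has no finite-dimensional description comparable to the Pitman--Yor family. The mechanism behind the examples is that a single length variable encodes everything in the past that matters for the future. We do not know whether the example in Theorem~\ref{thm:ex}(iii) can be chosen with the exact marginals $\Be(1-\sigma,\theta+j\sigma)$.

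\begin{appendices}

\section{Proofs of the results in Section~\ref{sec:char}}\label{app:char}

\subsection{Preliminaries}

A proper ISBP sequence can be realized as $w_j=p_{\varrho_j}$, where $\bm p$ is its decreasing rearrangement and $\varrho_1,\varrho_2,\ldots$ are the successive size-biased picks. The following facts go back to \citet{P96}.

\begin{lem}\label{lem:sym}
Let $\bm w$ be proper and ISBP, and let $n\ge1$.
\begin{itemize}
\item[\rm(i)] Under the finite measure $r_1\cdots r_{n-1}\Prob$, the law of $(\bm w_{[n]},\bm v_{>n})$ is invariant under permutations of $w_1,\ldots,w_n$. Hence, on $\{M\ge n\}$, the law of $\bm w_{[n]}$ is equivalent to a symmetric measure, and the conditional law of $\bm v_{>n}$ given $\bm w_{[n]}$ has a symmetric version.
\item[\rm(ii)] If $N\subseteq(0,1]^n$ is Borel and $\Prob[\bm w_{[n]}\in N]=0$, then a.s. no vector of $n$ weights with distinct indices lies in $N$.
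\item[\rm(iii)] Conditioning on an event determined by $\bm p$ preserves the ISBP property. If $M=\infty$ a.s., then $\bm v_{>n}$ are the length variables of a proper ISBP sequence.
\end{itemize}
\end{lem}

\begin{proof}
Given $\bm p$, distinct indices $i_1,\ldots,i_n$ of positive weights are the first $n$ picks with probability $p_{i_1}\cdots p_{i_n}/(r_1\cdots r_{n-1})$. This is positive and has a symmetric numerator. The subsequent picks form a size-biased permutation of the remaining weights, so their law depends only on $\bm p$ and the set $\{i_1,\ldots,i_n\}$. All three assertions follow.
\end{proof}

We use two published characterizations.

\begin{lem}[{\citealp[Corollary 4]{GHP10}}]\label{lem:GHP}
Let $\bm w$ be proper and ISBP, with $v_1<1$ a.s. and $\Prob[M\ge3]>0$. If $v_1$ is independent of $\bm v_{>1}$, then $\bm w$ is Pitman--Yor, or the size-biased permutation of a symmetric Dirichlet vector, or a fixed finite number of equal weights.
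\end{lem}

\begin{lem}[{\citealp[Lemmas 10 and 12]{P96}}]\label{lem:P}
Let $\bm w$ be proper and ISBP. If $v_1$ and $v_2$ are independent with values in $(0,1)$, then both are Beta distributed or both are constant.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}

On $\{M>k\}$ put $y=\bm w_{[k]}/r_k\in(0,\infty)^k$. The vectors $y$, $\bm w_{[k]}$ and $\bm v_{[k]}$ are related by diffeomorphisms, and $v_j=y_j/(1+y_j+\cdots+y_k)$. Let $\Phi(y)$ be a symmetric version of the conditional law of $\bm v_{>k}$ given $y$. By $\CI$, there is a measurable $\phi$ such that
\begin{equation}\label{eq:phi}
\Phi(y)=\phi(y_2,\ldots,y_k)\qquad\text{a.s. on }\{M>k\}.
\end{equation}

Choose a symmetric Borel null set $Z\subset\R^k$ that carries the singular part of the law of $\bm w_{[k]}$ and contains the boundary of the simplex $\{x\in[0,1]^k:\sum_i x_i\le1\}$. Put $E=\{\bm w_{[k]}\notin Z\}$ and $a=\Prob[E]$. Then $E\subseteq\{M>k\}$, and $\bm v_{[k]}$ has a density given $E$ and is singular given $E^c$. If $a=0$ there is nothing to prove, so assume $a>0$.

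\smallskip
\textbf{Part 1: countably many conditional laws.}
Let $G\subseteq(0,\infty)^k$ be the set where the density of $y$ given $E$ is positive. By Lemma~\ref{lem:sym}(i), after removing a null set we may assume that $G$ is symmetric and that \eqref{eq:phi} holds at every point of $G$. Then $\Phi$ agrees at any two points of $G$ that differ in a single coordinate.

Put $G^0=G$. For $1\le i\le k$, let $G^i$ consist of the points of $G^{i-1}$ through which the line in the $i$th coordinate direction meets $G^{i-1}$ in positive length. By Fubini's theorem, $G\setminus G^k$ is null. Starting from a point of $G^k$, change the $k$th coordinate within $G^{k-1}$, then the $(k-1)$th within $G^{k-2}$, and so on. The points reached form a set of positive measure on which $\Phi$ is constant. Hence, up to a null set, $G$ is the union of countably many level sets
\[
G_c=\{y\in G:\Phi(y)=c\},\qquad c\in\mathcal C,
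\]
each of positive measure. Given $E\cap\{y\in G_c\}$, the sequence $\bm v_{>k}$ has law $c$ and is independent of $y$.

\smallskip
\textbf{Part 2: both components are invariant.}
For fixed $v>0$ the map $\bm w_{[k]}\mapsto(\bm w_{[k-1]},v\,r_k)$ is affine and invertible. By the independence just obtained, $(\bm w_{[k-1]},w_{k+1})$ therefore has a density given $E$. Thus
\[
\Prob[\bm w_{[k]}\notin Z,\ (\bm w_{[k-1]},w_{k+1})\in Z]=0 .
\]
Apply Lemma~\ref{lem:sym}(ii) with $n=k+1$ and recall that $Z$ is symmetric. Almost surely, whenever a vector of $k$ positive weights lies outside $Z$, it remains outside $Z$ when one entry is replaced by a further positive weight. So either all such vectors lie outside $Z$ or none does, and $E=\{\bm p_{[k]}\notin Z\}$ a.s.

By Lemma~\ref{lem:sym}(iii), $R$ and $Q$ are ISBP. Conditioning on $E$ or $E^c$ does not change the conditional law of $\bm v_{>k}$ given $\bm v_{[k]}$, so both satisfy $\CI$. From now on we work under $R$. If $M=k+1$ a.s., we are in case (c). Assume therefore that $\Prob[M>k+1]>0$.

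\smallskip
\textbf{Part 3: the next length variable has no gaps in its support.}
Let $n=k+1$. On $\{M>n\}$ put $t=\bm w_{[n]}/r_n$, so that
\[
t_n=\frac{v_n}{1-v_n},\qquad (t_1,\ldots,t_k)=(1+t_n)\,y .
\]
The law of $t$ on this event is equivalent to a symmetric measure. By Part 1, the law of $t_1=(1+t_n)y_1$ is absolutely continuous, hence so is that of $t_n$. For $c\in\mathcal C$, let $S_c\subseteq(0,\infty)$ be the set where the density of $t_n$ under $c$, restricted to $\{v_n<1\}$, is positive. Put $S_c=\emptyset$ for $c\notin\mathcal C$. Then $t$ has a density, which is positive a.e. on
\begin{equation}\label{eq:Omega}
\Omega=\bigcup_{c\in\mathcal C}\Bigl\{(x,s)\in(0,\infty)^k\times(0,\infty):\ \frac{x}{1+s}\in G_c,\ s\in S_c\Bigr\}
\end{equation}
and zero elsewhere. The set $\Omega$ has positive measure and is symmetric up to a null set.

Exchange the first and last coordinates in \eqref{eq:Omega} and use \eqref{eq:phi}. For a.e. $(x,s)$ we obtain
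\begin{equation}\label{eq:swap}
\Ind_\Omega(x,s)=\Ind_G\Bigl(\frac{(s,x_2,\ldots,x_k)}{1+x_1}\Bigr)\,\Ind_B(x),
\end{equation}
where
\[
B=\bigl\{x\in(0,\infty)^k:\ x_1\in S_{\phi((x_2,\ldots,x_k)/(1+x_1))}\bigr\}.
\]
The essential point is that $B$ does not depend on $s$. For $\lambda>0$ define
\[
T_\lambda x=(\lambda(1+x_1)-1,\ \lambda x_2,\ldots,\lambda x_k).
\]
The first factor in \eqref{eq:swap} is unchanged by $(x,s)\mapsto(T_\lambda x,\lambda s)$. Hence, for each $\lambda$ and a.e. $(x,s)$,
\begin{equation}\label{eq:move}
(x,s)\in\Omega\ \text{ and }\ T_\lambda x\in B\quad\Longrightarrow\quad(T_\lambda x,\lambda s)\in\Omega .
\end{equation}

Fix $c$ such that $S_c$ is not null, and a bounded set $H\subseteq G_c$ of measure $|H|>0$. Define
\[
J(s,\lambda)=\int_{\R^k}\Ind_H\Bigl(\frac{x}{1+s}\Bigr)\,\Ind_B(T_\lambda x)\,\Ind_H\Bigl(\frac{T_\lambda x}{1+\lambda s}\Bigr)\,\mathrm dx .
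\]
This function is continuous on $(0,\infty)^2$, because an indicator composed with an invertible affine map depends continuously on that map in $L^1_{\rm loc}$. By \eqref{eq:Omega} and \eqref{eq:move}, for each $\lambda$ and a.e. $s\in S_c$,
\begin{equation}\label{eq:J}
J(s,\lambda)>0\quad\Longrightarrow\quad\lambda s\in S_c .
\end{equation}

Let $K$ be the support, in $(0,\infty)$, of Lebesgue measure restricted to $S_c$. By \eqref{eq:Omega} and \eqref{eq:swap}, $J(s,1)=(1+s)^k|H|$ for a.e. $s\in S_c$. By continuity this holds for every $s\in K$. Given $s_0\in K$, there is thus $\delta\in(0,1)$ such that $J(s,\lambda)>0$ whenever $|s-s_0|<\delta$ and $|\lambda-1|<\delta$. By \eqref{eq:J} and Fubini's theorem, there are points $s\in S_c$ arbitrarily close to $s_0$ such that $\lambda s\in S_c$ for a.e. $\lambda\in(1-\delta,1+\delta)$. So $S_c$ contains almost all of a neighbourhood of $s_0$. The nonempty closed set $K$ is therefore open, and $S_c$ has full measure in $(0,\infty)$.

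\smallskip
\textbf{Part 4: there is only one conditional law.}
Let $G_+$ be the union of the sets $G_c$ for which $S_c$ is not null. By Part 3,
\[
\Ind_\Omega(t)=\Ind_{G_+}\bigl((t_1,\ldots,t_k)/(1+t_n)\bigr)\qquad\text{a.e.}
\]
The right-hand side is constant on rays issuing from $-e_n$, where $e_1,\ldots,e_n$ is the standard basis. Hence $(t+e_n)\cdot\nabla\Ind_\Omega=0$ in the sense of distributions on $(0,\infty)^n$. By symmetry, $(t+e_i)\cdot\nabla\Ind_\Omega=0$ for every $i$. The matrix with columns $t+e_i$ has determinant $1+\sum_it_i>0$, so $\nabla\Ind_\Omega=0$. It follows that $\Omega$, and hence $G_+$, has full measure.

Each $\Ind_{G_c}$ is now a.e. independent of each coordinate, so it is a.e. constant. Thus $\mathcal C$ has one element. We have proved the following statement for $j=k$:
\begin{quote}
$(\ast_j)$\quad $\bm v_{>j}$ is independent of $\bm v_{[j]}$; the vector $\bm v_{[j]}$ has an a.e. positive density $g$ on $(0,1)^j$; and the law of $v_{j+1}$, restricted to $(0,1)$, has an a.e. positive density $f$.
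\end{quote}

\textbf{Part 5: descent to the first length variable.}
Assume $(\ast_j)$ with $j\ge2$. The Jacobian of $\bm v_{[j+1]}\mapsto\bm w_{[j+1]}$ is $r_1\cdots r_j$. By Lemma~\ref{lem:sym}(i), $g(\bm v_{[j]})f(v_{j+1})$ is therefore a.e. a symmetric function of $\bm w_{[j+1]}$. Exchange $w_j$ and $w_{j+1}$, and write $u=\bm v_{[j-1]}$, $\alpha=w_j/r_{j-1}$ and $\beta=w_{j+1}/r_{j-1}$. For a.e. $(u,\alpha,\beta)$ with $\alpha+\beta<1$,
\[
g(u,\alpha)\,f\Bigl(\frac{\beta}{1-\alpha}\Bigr)=g(u,\beta)\,f\Bigl(\frac{\alpha}{1-\beta}\Bigr).
\]
For a.e. $(u,u')$, the ratio $g(u,\cdot)/g(u',\cdot)$ thus takes the same value at $\alpha$ and at $\beta$, for a.e. pair with $\alpha+\beta<1$. Comparing two values of $\alpha$ through a small $\beta$ shows that this ratio is a.e. constant on $(0,1)$. Hence $v_j$ is independent of $\bm v_{[j-1]}$, and $(\ast_{j-1})$ follows.

We arrive at $(\ast_1)$, so Lemma~\ref{lem:GHP} applies. Equal weights are excluded because $v_1$ has a density, and a Dirichlet vector must have more than $k+1$ coordinates. This gives (a) or (b). \qed

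\subsection{Proof of Theorem~\ref{thm:dom}}

Domination of a pair is preserved by conditioning on an event of positive probability. Conversely, a pair is dominated if it is dominated given each of countably many events whose union has probability one. We write $\|\cdot\|$ for the total variation distance, normalized so that mutually singular probability measures are at distance one.

The next lemma is in the spirit of the Mackey--Weil converse to Haar's theorem \citep{M57}. Its last step is a known argument about closed approximate subgroups of $\R$; compare \citet[Section 4]{Ma20}.

\begin{lem}\label{lem:weil}
Let $X$ and $Y$ be real random variables such that $(X,Y)$, $(X,X+Y)$ and $(Y,X+Y)$ are dominated. If $X$ is diffuse, then $X$ and $Y$ have densities.
\end{lem}

\begin{proof}
If $Y$ had an atom $y$, then given $Y=y$ the pair $(X,X+Y)$ would have diffuse marginals and be carried by a line, so it would not be dominated. Hence $Y$ is diffuse, and by symmetry it suffices to show that $Y$ has a density. Suppose it does not. After conditioning, we may assume that $Y$ is singular.

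Let $\beta_x$ be the conditional law of $Y$ given $X=x$. For almost every value $x$ of $X$, the measures $\beta_x$ and $\delta_x*\beta_x$ are absolutely continuous with respect to the laws of $Y$ and $X+Y$, respectively. The corresponding $L^1$ spaces are separable. So there is a Borel set $K$, with $\Prob[X\in K]>0$, on which both $x\mapsto\beta_x$ and $x\mapsto\delta_x*\beta_x$ oscillate by at most $1/48$. Condition on $\{X\in K\}$, and let $\beta$ be the new law of $Y$. It is singular, and $\|\beta-\beta_x\|\le1/48$ for $x\in K$.

The function $d(t)=\|\delta_t*\beta-\beta\|$ is even, subadditive and lower semicontinuous, and it tends to one at infinity. Hence $U=\{d\le1/16\}$ is compact and symmetric. By the triangle inequality, $K-K\subseteq U$. Since $K$ is uncountable, $U$ contains arbitrarily small positive numbers. Write $U_m$ for the $m$-fold sumset of $U$.

Let $\alpha_y$ be the conditional law of $X$ given $Y=y$, which is carried by $K$. By separability again, $\beta$ is carried by countably many nonempty Borel sets $L_i$ on each of which both $\alpha_y$ and $\delta_y*\alpha_y$ oscillate by at most $1/3$. For $y,y'\in L_i$ we get $\|\delta_y*\alpha_y-\delta_{y'}*\alpha_y\|\le2/3$. So $K+y$ meets $K+y'$, which gives $L_i-L_i\subseteq U$.

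Take a finite union $L$ of the $L_i$ with $\beta(L)>3/4$. Then $L-L\subseteq F+U_2$ for a finite set $F$. If $d(t)\le1/2$, then $\beta(L-t)>1/4$, so $t\in L-L$. Therefore
\[
U_8\subseteq\{d\le1/2\}\subseteq F+U_2 .
\]
Each of the finitely many compact sets $f+U_2$, $f\in F$, either misses a neighbourhood of $0$ or contains $0$. In the second case it lies in $U_4$. Hence $U_8\cap(-\eta,\eta)\subseteq U_4$ for some $\eta>0$.

By induction, $U_4$ contains all multiples in $(-\eta,\eta)$ of any element of $U$. Being closed, it contains $(-\eta,\eta)$. Thus $d\le1/4$ on this interval, and $\beta$ is within distance $1/4$ of its convolution with the uniform law on $(-\eta,\eta)$. That convolution has a density, which contradicts the singularity of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Put
\[
A=w_1,\qquad B=w_2,\qquad C=\frac{w_2}{1-w_1},\qquad D=\frac{w_1}{1-w_2}.
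\]
The pair $(A,C)$ is dominated by assumption. The laws of $(w_1,w_2)$ and $(w_2,w_1)$ are equivalent, so $(B,D)$ is dominated too. We claim that the same holds for $(A,B)$ and $(B,C)$.

It is enough to prove the claim given an event of the following kind, since countably many of them exhaust the probability. On the event, $(A,B)$ stays in a compact subset of the open simplex, and the densities of $(A,C)$ and $(B,D)$ with respect to the products of their marginals are bounded. Given such an event, the mutual informations $I(A;C)$ and $I(B;D)$ are finite.

Let $H_m$ and $I_m$ denote entropy and mutual information after rounding every variable down to a multiple of $2^{-m}$. Any two of $A,B,C,D$ determine $(A,B)$, through the identities
\[
B=C(1-A)=1-\frac AD,\qquad A=D(1-B)=1-\frac BC=\frac{D(1-C)}{1-CD}.
\]
On our compact set these correspondences are bi-Lipschitz. Hence each of the six pairs has entropy $H_m(A,B)+O(1)$ as $m\to\infty$. Consequently, the three sums
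\[
I_m(A;C)+I_m(B;D),\qquad I_m(A;B)+I_m(C;D),\qquad I_m(B;C)+I_m(A;D)
\]
differ by $O(1)$. The first is bounded, so $I_m(A;B)$ and $I_m(B;C)$ are bounded. Mutual information is the limit of $I_m$, and it is finite only for dominated pairs \citep[Chapter 2]{Pi64}. This proves the claim.

Now apply Lemma~\ref{lem:weil} with $X=\log(1-A)$ and $Y=\log C$, so that $X+Y=\log B$. Both $v_1$ and $v_2$ have densities. Since the pair is absolutely continuous with respect to the product of its marginals, it has a density as well.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:markov}}

Apply Theorem~\ref{thm:main} with $k=2$. As $M=\infty$, the component $R$ is Pitman--Yor. As $E\in\sigma(v_1,v_2)$, the length variables are Markov under both $R$ and $Q$, with the original kernels $\psi_j$ for $j\ge2$.

Suppose that some $(v_j,v_{j+1})$ is not singular under $Q$, and work under $Q$. By Lemma~\ref{lem:sym}(iii), Theorem~\ref{thm:main} applies to $(v_j,v_{j+1},\ldots)$. This sequence is therefore Pitman--Yor given an event $E'\in\sigma(v_j,v_{j+1})$ of positive probability. On $E'$, the Markov property shows that $(v_{j+2},v_{j+3})$ has a conditional density given $\bm v_{[j+1]}$. Thus $(w_{j+2},w_{j+3})$ has a density given $E'$. But $(w_1,w_2)$ is carried by a null set, and by Lemma~\ref{lem:sym}(ii) this set a.s. contains every pair of weights. The contradiction proves the first assertion.

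Clearly (i) implies the other four conditions. By the first assertion, (ii) forces $a=1$, which is (i). Theorem~\ref{thm:dom}, applied to $(v_j,v_{j+1},\ldots)$, shows that (iii) implies (ii).

Under (iv) we have $a>0$. Since $v_j$ has a positive density under $R$, the kernel $\psi_j(v,\cdot)$ is a Beta law for a.e. $v$. As $v_j$ has a density, (ii) follows.

Under (v), Lemma~\ref{lem:P} shows that either (ii) holds or $v_j$ is constant. In the second case Lemma~\ref{lem:sym}(ii) would make all the weights of the shifted sequence equal, which is impossible when $M=\infty$. \qed

\section{Proof of Theorem~\ref{thm:ex}}\label{app:sing}

In each part, $\varrho_1,\varrho_2,\ldots$ denote the size-biased picks from the weights under consideration. The resulting sequence $\bm w$ is automatically ISBP. In (i), (ii) and (iv) the length variables are discrete, so $\bm w$ is not Pitman--Yor.

\subsection{Geometric weights}

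Let $J_j=\{i-\varrho_j:\ i\in\N\setminus\{\varrho_1,\ldots,\varrho_{j-1}\}\}$. Then
\[
\frac1{v_j}=\sum_{i\in J_j}2^{-i}.
\]
A positive number has exactly one binary expansion with infinitely many ones, so $v_j$ determines $J_j$. Given the first $j$ picks, the remaining weights are proportional to $2^{-i}$, for $i\in J_j\setminus\{0\}$. The conditional law of $v_{j+1}$ is therefore a function of $v_j$ alone, and this function does not depend on $j$. This proves (i). \qed

\subsection{Algebraically independent weights}

Let $\mathcal D\subset(0,1)$ be a countable dense set that is algebraically independent over $\mathbb Q$. To obtain one, choose a point in each rational interval in turn, transcendental over the points already chosen.

\begin{lem}\label{lem:alg}
Let $d,d'\in\mathcal D$, and let $\Sigma,\Sigma'$ be sums of finite multisets of elements of $\mathcal D$. If $d/(1-\Sigma)=d'/(1-\Sigma')$, then $d=d'$ and the multisets coincide. Consequently, every proper ISBP sequence with weights in $\mathcal D$ is a MSBw.
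\end{lem}

\begin{proof}
The equality $d(1-\Sigma')=d'(1-\Sigma)$ must be an identity of polynomials. Its linear terms give $d=d'$, and then $\Sigma$ and $\Sigma'$ agree as linear forms. Hence $v_j$ determines the multiset $\{w_1,\ldots,w_j\}$. By Lemma~\ref{lem:sym}(i), the conditional law of $\bm v_{>j}$ given the past depends only on this multiset.
\end{proof}

To prove (ii), put $q_i=(1-\varepsilon)p_i+\varepsilon2^{-i}$, so that $\sum_i|p_i-q_i|\le2\varepsilon$. Fix an enumeration of $\mathcal D$. Recursively, let $p_i'$ be the first element of $\mathcal D$ for which
\[
0<\sum_{l\le i}(q_l-p_l')<\varepsilon q_{i+1}.
\]
The admissible values form an open interval whose right endpoint lies in $(0,1)$, so such an element exists. Then $\sum_ip_i'=1$ and $|p_i'-q_i|\le\varepsilon(q_i+q_{i+1})$. Thus $\sum_i|p_i-p_i'|\le4\varepsilon$, and Lemma~\ref{lem:alg} completes the proof. \qed

\subsection{Absolutely continuous marginals}

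We use rapidly oscillating densities, as in the familiar approximation of couplings by couplings carried by graphs.

Let $K_0=[1/3,2/3]^{\N}$, with a metric for the product topology, and let $\mu_0$ be the product of uniform laws. For $u\in K_0$, the weights $p_i=u_i\prod_{l<i}(1-u_l)$ are positive and sum to one. For finite $S\subset\N$ and $i\notin S$ define
\[
f_{S,i}(u)=\frac{p_i}{1-p_S},\qquad p_S=\sum_{l\in S}p_l .
\]
Enumerate these continuous functions $K_0\to(0,1)$ as $f_1,f_2,\ldots$

Any two of them have a joint density under $\mu_0$. Indeed, every $\bm p_{[N]}$ has a density, and the gradient of $\log f_{S,i}$ in these coordinates is $e_i/p_i+\Ind_S/(1-p_S)$. Two such gradients have different supports unless $S\cup\{i\}=S'\cup\{i'\}$. In that case $i\ne i'$, and their minor in the coordinates $i,i'$ is
\[
\frac1{p_ip_{i'}}-\frac1{(1-p_S)(1-p_{S'})}>0 .
\]
So the two gradients are linearly independent everywhere.

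Write $\{x\}$ for the fractional part of $x$. For Borel functions $0\le b\le b'\le1$ on $(0,1)$ and $L\in\N$, put $\chi_L(t)=\Ind\{b(t)\le\{Lt\}<b'(t)\}$. Then $\chi_L\to b'-b$ weak$^*$ in $L^\infty$. For simple $b,b'$ this follows from periodicity, and in general from uniform approximation from above and below. Integrating against a joint density and using dominated convergence gives the following fact.
\begin{quote}
(O) If $\nu\ll\mu_0$ is finite and $l\ne n$, the image of $\chi_L(f_n)\,\nu$ under $f_l$ converges in total variation to the image of $(b'-b)(f_n)\,\nu$.
\end{quote}
We describe two ways of replacing a probability measure $\mu\ll\mu_0$ by another that is absolutely continuous with respect to $\mu$.

\smallskip
\textbf{Separating ranges.}
Let $n\ge2$, $\delta\in(0,1)$ and $C_L=\{t\in(0,1):\{Lt\}<\delta\}$. Consider the measure $\delta^{-1}\Ind\{f_n\in C_L\}\,\mu$. By (O), its image under each $f_l$ with $l<n$ converges to that of $\mu$. Its mass therefore tends to one, and the mass it gives to $\{f_l\in C_L\}$ tends to $\delta$. Delete these $n-1$ sets and normalize. The result is carried by a set on which the range of $f_n$ is disjoint from those of $f_1,\ldots,f_{n-1}$. Taking $\delta$ small and then $L$ large, the laws of $f_1,\ldots,f_{n-1}$ change arbitrarily little in total variation.

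\smallskip
\textbf{Encoding a partition.}
Fix $n$ and a finite Borel partition $(P_i)$ of $K_0$. Let $q_i(t)=\mu(P_i\mid f_n=t)$, and define $\chi_{L,i}$ using $b=\sum_{h<i}q_h$ and $b'=b+q_i$. Consider
\[
\sum_i\Ind_{P_i}\,\frac{\chi_{L,i}(f_n)}{q_i(f_n)}\ \mu .
\]
Since $\sum_i\chi_{L,i}=1$, this is a probability measure under which $f_n$ has the same law as before. Apply (O) to the finite measures $\Ind_{P_i}\,\mu/q_i(f_n)$. It shows that, for large $L$, the laws of any finite number of other $f_l$ change arbitrarily little. The new measure is carried by a set on which points with the same value of $f_n$ belong to the same $P_i$.

\smallskip
We now construct probability measures $\mu_n\ll\mu_{n-1}$, carried by compact sets $K_n\subseteq K_{n-1}$. Starting from $\mu_{n-1}$, separate the range of $f_n$ if $n\ge2$. Then, for each of $f_1,\ldots,f_n$ in turn, encode a partition into sets of diameter less than $1/n$. Finally, restrict to a compact set $K_n\subseteq K_{n-1}$ of nearly full measure on which all these properties hold, and normalize. We can arrange that the laws of $f_1,\ldots,f_{n-1}$ change by at most $2^{-n}$ in total variation during this stage.

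Let $\mu$ be a weak limit point of $(\mu_n)$. It is carried by $K=\bigcap_nK_n$. Under $\mu$, the law of each $f_l$ is a total variation limit of laws with densities, so it has a density. On $K$ the functions $f_l$ are injective and have disjoint ranges. Thus $(l,u)\mapsto f_l(u)$ is a continuous injection on the $\sigma$-compact space $\N\times K$, and it has a Borel inverse.

Draw $u$ from $\mu$ and take the size-biased permutation of $\bm p(u)$. Then $v_j=f_{S,i}(u)$ with $S=\{\varrho_1,\ldots,\varrho_{j-1}\}$ and $i=\varrho_j$. The variable $v_j$ has a density, because for every null set $N$,
\[
\Prob[v_j\in N]\le\sum_l\mu(f_l\in N)=0 .
\]
Moreover, $v_j$ determines $(u,S,i)$, and hence the remaining weights, by a rule that does not depend on $j$. So $\bm v$ is a time-homogeneous Markov chain. Since $v_2$ determines $v_1$, the weights are not Pitman--Yor. This proves (iii). \qed

\subsection{Continuous transition kernels}

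Choose $d_1>d_2>\cdots$ in $\mathcal D$ with $d_l\le64^{-l}$. A \emph{seed} is a pair $s=(n,F)$, where $n\ge2$ and $F$ is a finite multiset of elements of $\{d_1,\ldots,d_{n-1}\}$ whose sum is $1-r$ for some $r\ge2^{-n}$. There are finitely many seeds for each $n$.

Complete $F$ to a proper sequence of weights as follows. For $l=n,n+1,\ldots$, add the largest number of copies of $d_l$ that leaves an unassigned mass of at least $r(1-1/n)^{l-n+1}$. Let $N_l(s)$ be the multiplicity of $d_l$ in the resulting sequence. For $l\ge n$ put
\[
m_l(s)=\frac rn\Bigl(1-\frac1n\Bigr)^{l-n}\ge4^{-l}.
\]
Rounding gives $|N_l(s)d_l-m_l(s)|\le d_{l-1}\le4^{-l}/2$. Hence
\begin{equation}\label{eq:N}
\tfrac12m_l(s)\le N_l(s)\,d_l\le2m_l(s),\qquad N_l(s)\ge2l,\qquad l\ge n .
\end{equation}
Choose the seed with probability proportional to $n^{-2-|F|}$. This is possible because, for fixed $n$, we have $\sum_Fn^{-|F|}\le(1-1/n)^{-(n-1)}\le e$. By Lemma~\ref{lem:alg}, the size-biased permutation $\bm w$ is a MSBw.

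Fix $k\ge1$. Condition on a possible value of $\bm w_{[k]}$ that contains $g_l$ copies of $d_l$, and let $l^*$ be the largest index with $g_l>0$. The conditional probability of the seed $s$ is proportional to
\[
W(s)=n^{-2-|F|}\prod_l\bigl(N_l(s)\bigr)_{g_l},\qquad (N)_g=N(N-1)\cdots(N-g+1).
\]
We claim that, for each fixed $h$, the conditional probability of $\{N_h(s)>g_h\}$ tends to zero as $l^*\to\infty$, uniformly over the other choices. Fix $n_0>\max(h,k)$.

First consider seeds with $n\ge n_0$ and $N_h(s)>g_h$. Deleting one copy of $d_h$ from $F$ maps them injectively to seeds. This multiplies $n^{-2-|F|}$ by $n$, and $(N_h)_{g_h}$ by at least $1/(k+1)$. It also increases $r$, so by \eqref{eq:N} it multiplies each $(N_l)_{g_l}$ with $l\ge n$ by at least $8^{-g_l}$. These seeds therefore have total conditional probability at most $(k+1)8^k/n_0$.

Next fix one of the finitely many seeds $s$ with $n<n_0$, and suppose $W(s)>0$. Let $s'=(n',F')$, where $n'=n+k$ and $F'$ consists of the observed weights with index below $n'$. This is a seed, since these weights occur in the completion of $s$ and so leave a mass of at least $r(1-1/n)^k\ge2^{-n'}$. By \eqref{eq:N},
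\[
\frac{W(s')}{W(s)}\ge c\prod_{l\ge n'}\Bigl(\frac{m_l(s')}{m_l(s)}\Bigr)^{g_l},
\qquad
\frac{m_l(s')}{m_l(s)}\ge c\,\Bigl(\frac{1-1/n'}{1-1/n}\Bigr)^{l},
\]
where $c>0$ depends only on $s$ and $k$. The conditional probability of $s$ thus tends to zero as $l^*\to\infty$. Since $n_0$ is arbitrary, the claim follows.

By the claim, $\Prob[w_{k+1}=d_h\mid\bm w_{[k]}]\to0$ for every $h$. The sums of at most $k$ of the $d_l$, with repetitions and the empty sum allowed, form a compact set that omits $1$. Hence $r_k$ is bounded away from zero, and the conditional law of $v_{k+1}$ converges weakly to $\delta_0$ as $l^*\to\infty$.

Let $V_k$ be the countable set of possible values of $v_k$. Along any sequence of distinct points of $V_k$ we have $l^*\to\infty$, and therefore $\psi_k(v,\cdot)\to\delta_0$. A limit of such a sequence is either $0$ or of the form $d_l/(1-\Sigma)$, where $\Sigma$ has fewer than $k-1$ terms. By Lemma~\ref{lem:alg}, no such limit belongs to $V_k$. Set $\psi_k(v,\cdot)=\delta_0$ at all these limits and at $v\in\{0,1\}$. The kernel is then weakly continuous on the closed set $\overline{V_k}\cup\{0,1\}$. Linear interpolation on the complementary intervals extends it continuously to $[0,1]$. This proves (iv). \qed

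\end{appendices}

\end{document}
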